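\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ssl}{\mathsf{\Lambda}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\x}{{\bf x}}
\newcommand{\w}{{\bf w}}
\newcommand{\hcf}{{\rm h.c.f.}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{{\cal #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Density of Rational Points on Cubic Surfaces with Two or
Three Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

{\small
We prove that a cubic surface over $\Q$ whose singularities are three
rational nodes has $O(B^{13/12+\ep})$ rational points of height at
most $B$ outside its lines.  For a surface with two nodes we obtain
$O(B^{6/5+\ep})$.  The exponent predicted by Manin's conjecture is 1.}

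\section{Introduction}

A cubic surface in $\Proj^3$ with isolated singularities has at most
four nodes (that is, ordinary double points).  Over $\overline{\Q}$
the only surface with four is Cayley's.  Smoothing one of its nodes
gives a family with one modulus, smoothing two gives a family with two
moduli, and after four steps one reaches the non-singular surfaces.
This paper is about the rational points on the first two of these
families.

Let $X$ be a cubic surface over $\Q$, let $U$ be what remains when all
lines of $X$ over $\overline{\Q}$ are removed, and put
\[N(B)=\#\{\x\in\Z^4:\;\x\in U,\;\max|x_i|\le B,\;
\x\;\mbox{primitive}\}.\]
When $X$ has only nodes, the conjecture of Manin \cite{BM} gives $N(B)$
the order $B(\log B)^{\rho-1}$, where $\rho$ is the Picard rank of the
minimal desingularization.  In particular one expects that
$N(B)\ll B^{1+\ep}$.

For Cayley's surface Heath-Brown \cite{Cayley} showed that $N(B)$ has
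order $B(\log B)^6$, and an asymptotic formula appears in a recent
preprint of Zhao \cite{Zhao}.  The conjecture is also known for
several individual surfaces with worse singularities; see for example
\cite{BBD} and \cite{LB}.  For surfaces with fewer than four nodes and
no other singularities much less is known.  Salberger \cite{Sal} has
the general bound $N(B)\ll B^{12/7+\ep}$, while Heath-Brown
\cite{HB97} obtained $B^{4/3+\ep}$, by counting along conics, for
non-singular surfaces with three coplanar rational lines.  We know of
no earlier estimate which takes advantage of two or three nodes.  Our
main result is the following.

\begin{theorem}
Let $X$ be a cubic surface over $\Q$ whose singular locus consists of
three nodes, each defined over $\Q$.  Then for any $\ep>0$ we have
\[N(B)\ll_{X,\ep}B^{13/12+\ep}.\]
\end{theorem}

We shall see in \S 2 that such a surface can be written as
\begin{equation}\label{1.1}
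x_1x_2x_3=x_0^2\{a(x_1+x_2+x_3)+bx_0\},
\end{equation}
with integers $a\not=0$ and $b$ for which $b^2\not=4a^3$.  In the
excluded case $b^2=4a^3$ a fourth node appears, and we are back with
Cayley's surface.  The product
\[y(\x)=\hcf(x_0,x_2,x_3)\,\hcf(x_0,x_1,x_3)\,\hcf(x_0,x_1,x_2)\]
measures the extent to which $\x$ is congruent to the nodes.  When it
is small we do obtain the conjectured exponent.

\begin{theorem}
On the surface (\ref{1.1}), the points with $y(\x)\le T$ contribute
$O_{X,\ep}(B^{1+\ep}T^{1/3})$ to $N(B)$.
\end{theorem}

For two nodes no rationality assumption is needed.

\begin{theorem}
Let $X$ be a cubic surface over $\Q$ whose singular locus over
$\overline{\Q}$ consists of two nodes.  Then
$N(B)\ll_{X,\ep}B^{6/5+\ep}$.
\end{theorem}

Theorems 1 and 3 fall short of Manin's conjecture, even in its weak
form $N(B)\ll B^{1+\ep}$.  The obstacle is the same as for
non-singular surfaces.  In each pencil of conics that we use there are
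far more than $B$ members which might carry a point of height $B$, and
most of them should carry none.  Two observations reduce the loss.
Firstly, the line joining two nodes is a double member of one of the
pencils.  This forces a square factor on the parameter of the conic,
and so thins out the conics to be considered.  It leads to Theorems 2
and 3, and to the exponent $10/9$ in Theorem 1.  Secondly, with three
nodes we can show that most of the remaining conics are indeed empty.
We attach a lattice to each conic, in such a way that conics with a
small point produce few lattices, and we then show that few pairs of
conics share a lattice.

The factorization in \S 2 is modelled on that of \cite{Cayley}, from
which we also take the idea of playing several lattice point estimates
against each other.  The framework of \S 6 is that of \cite{HB97}.
The principal new ingredient is Lemma 5.

Implied constants may depend on $X$ and $\ep$, and the value of $\ep$
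may change between occurrences.  We use the bound $d(n)\ll n^{\ep}$ for
the divisor function freely.  A linear change of variables over $\Q$
alters heights by a bounded factor, and so does not affect Theorems 1
and 3.

\section{Descent to the Torsor}

We first derive (\ref{1.1}).  The three nodes are not collinear, since
otherwise the partial derivatives of the cubic form would vanish along
the whole line.  We place them at the coordinate vertices in the plane
$x_0=0$.  The form is then at most linear in each of $x_1,x_2,x_3$, and
it contains the monomial $x_1x_2x_3$, because it is not divisible by
$x_0$.  On adding multiples of $x_0$ to the other variables we reach an
equation
\[x_1x_2x_3=x_0^2(a_0x_0+a_1x_1+a_2x_2+a_3x_3).\]
The tangent cone at the first vertex is $x_2x_3=a_1x_0^2$, so that
$a_1\not=0$, and likewise $a_2a_3\not=0$.  Rescaling the variables now
produces (\ref{1.1}).  If $b^2=4a^3$ there would be a further
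singularity, with $x_0=1$ and $x_1=x_2=x_3=-b/2a$.  Hence the form
\[g(s,t)=as^2+bst+a^2t^2\]
has non-zero discriminant.

Until the end of \S 5 the letters $i,j,k$ stand for the indices
$1,2,3$ in an arbitrary order.  A point with $x_0=0$ lies on a line of
$X$, so that we may suppose that $x_0>0$.

\begin{lemma}
Let $\x\in U$ be a primitive solution of (\ref{1.1}) with $x_0>0$.
Then there are positive integers $y_k,z_k$ and non-zero integers
$v_k,q_k$ such that
\begin{equation}\label{2.1}
x_0=y_1y_2y_3z_1z_2z_3,\;\;\;x_k=v_kz_k^2y_iy_j,\;\;\;
y(\x)=y_1y_2y_3,
\end{equation}
\begin{equation}\label{2.2}
y_kq_k=v_iv_j-az_k^2y_iy_j,
\end{equation}
\begin{equation}\label{2.3}
v_kq_k=av_iz_i^2y_j+av_jz_j^2y_i+bz_1z_2z_3y_iy_j,
\end{equation}
and
\begin{equation}\label{2.4}
q_iq_j=g(v_kz_k,\,y_kz_iz_j).
\end{equation}
They satisfy
\begin{equation}\label{2.5}
\hcf(y_k,\,y_iy_jz_kv_k)=\hcf(z_k,\,z_iz_jv_iv_j)=1
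\end{equation}
and
\begin{equation}\label{2.6}
\hcf(q_k,z_k)=1,\;\;\;\hcf(q_k,\,y_iz_iv_i)\ll 1.
\end{equation}
If no coordinate of $\x$ exceeds $B$ in modulus then
\begin{equation}\label{2.7}
y_1y_2y_3z_1z_2z_3\le B,\;\;\;v_1v_2v_3\ll B,\;\;\;v_ky_kq_k\ll B.
\end{equation}
\end{lemma}

We construct the $y_k$ and $z_k$ one prime at a time.  Let $p|x_0$, and
let $n_0,\ldots,n_3$ be the exponents of $p$ in $x_0,\ldots,x_3$.
Since $\x$ is primitive we may order the indices so that
$n_i\ge n_j\ge n_k=0$, and (\ref{1.1}) shows that $n_i+n_j\ge 2n_0$.
We assign $p$ to $y_k$ with exponent $m=\min(n_0,n_j)$, to $z_i$ with
exponent $n_0-m$, and to none of the other four variables.  Then
$m\le n_j$ and $2(n_0-m)+m\le n_i$, so that (\ref{2.1}) holds with
integers $v_1,v_2,v_3$.  Here $p\nmid v_k$, and if $p|z_i$ then
$m=n_j$, whence $p\nmid v_j$.  This gives (\ref{2.5}).

The equation (\ref{1.1}) now reads
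\begin{equation}\label{2.8}
v_1v_2v_3=a(x_1+x_2+x_3)+bx_0.
\end{equation}
If we move $ax_k$ to the left we find that
$v_k(v_iv_j-az_k^2y_iy_j)$ is $y_k$ times the right hand side of
(\ref{2.3}).  As $v_k$ and $y_k$ are coprime, there is an integer $q_k$
satisfying (\ref{2.2}) and (\ref{2.3}), and the bounds (\ref{2.7}) are
clear.  Moreover (\ref{2.8}) gives
\begin{eqnarray*}
y_iq_i\cdot y_jq_j&=&v_k(v_1v_2v_3-ax_i-ax_j)+a^2y_iy_j(y_kz_iz_j)^2\\
&=&v_k(ax_k+bx_0)+a^2y_iy_j(y_kz_iz_j)^2,
\end{eqnarray*}
which is (\ref{2.4}).

If $v_k=0$ then $\x$ lies on the line $x_k=a(x_i+x_j)+bx_0=0$.  If
$q_k=0$ then $x_ix_j=ax_0^2$, so that (\ref{1.1}) continues to hold
when $x_k$ is varied, and again $\x$ lies on a line.  Thus
$v_kq_k\not=0$.

It remains to check (\ref{2.6}), for which we use (\ref{2.5})
throughout.  By (\ref{2.2}) we have $\hcf(q_k,z_k)=1$, and by
(\ref{2.3}) both $\hcf(q_k,z_i)$ and $\hcf(q_k,y_i)$ divide $a$.  From
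(\ref{2.8}) we see that $\hcf(v_i,y_j)$ divides $ax_j$, and hence
divides $a$.  It then follows from (\ref{2.2}) that $\hcf(q_k,v_i)$
divides $a^2$.  This proves the lemma.

\section{Basic Estimates}

We need two standard facts about lattices.

\begin{lemma}
Let $\ssl\subseteq\Z^2$ be a lattice of rank 2.  A convex region of
area $A$, symmetric about the origin, contains $O(1+A/\det\ssl)$
primitive integer vectors belonging to $\ssl$.
\end{lemma}

Indeed, if the points of $\ssl$ in the region are collinear then at
most two are primitive, and if they are not collinear then there are
$O(A/\det\ssl)$ of them in all.

For a primitive vector $\w\in\Z^2$ and an integer $q\not=0$ we put
\[\ssl(\w,q)=\{{\bf u}\in\Z^2:\;q|\det(\w,{\bf u})\}=\Z\w+q\Z^2.\]
This lattice has determinant $|q|$, and it depends only on the image of
$\w$ in $\Proj^1(\Z/q\Z)$.

\begin{lemma}
Let $m_1,m_2,q$ be non-zero integers with $\hcf(m_1m_2,q)\ll 1$.  Then
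the primitive vectors $\w=(s,t)$ for which $q|g(m_1s,m_2t)$ produce
$O(|q|^{\ep})$ different lattices $\ssl(\w,q)$.
\end{lemma}

To prove this we count zeros in $\Proj^1(\Z/p^n\Z)$ for each $p^n\|q$.
The form $g(m_1s,m_2t)$ has discriminant $(b^2-4a^3)m_1^2m_2^2$.  If
$p$ does not divide this there are at most two zeros.  There are $O(1)$
other primes, and for each of them either $p^n\ll 1$, or the power of
$p$ in the discriminant is $O(1)$.  In both cases there are $O(1)$
zeros, by Hensel's lemma in the second case.  The lemma follows.

We now confine the variables of Lemma 1 to dyadic ranges
\[V_k\le|v_k|<2V_k,\;\;Y_k\le y_k<2Y_k,\;\;Z_k\le z_k<2Z_k,\;\;
Q_k\le|q_k|<2Q_k,\]
and denote by $\cl{N}$ the number of points of height at most $B$ that
arise.  There are $O((\log B)^{12})$ sets of ranges, so that it is
enough to estimate $\cl{N}$.  We write
\[V=V_1V_2V_3,\;\;\;Y=Y_1Y_2Y_3,\;\;\;Z=Z_1Z_2Z_3,\]
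and by (\ref{2.7}) we may assume that
\begin{equation}\label{3.1}
YZ\ll B,\;\;\;V\ll B,\;\;\;V_kY_kQ_k\ll B.
\end{equation}

\begin{lemma}
For each $k$ we have
\[\cl{N}\ll B^{\ep}\{B+\min(V_kY_kZ\,,\,V_iV_jY_iY_jZ_k\,,\,
Q_kYZ_k)\}.\]
\end{lemma}

We take $k=3$.  There are $O(V_3Y_3Z)$ choices for
$v_3,y_3,z_1,z_2,z_3$, and by (\ref{2.4}) each leaves $O(B^{\ep})$
possibilities for $q_1$ and $q_2$.  According to (\ref{2.2}) the
primitive vector $(y_1,y_2)$ satisfies
\[az_2^2y_3y_1+q_2y_2\equiv 0\pmod{v_3}.\]
Since $v_3$ is coprime to $z_2y_3$ this defines a lattice of
determinant $\gg V_3$.  Lemma 2 therefore gives $O(1+Y_1Y_2/V_3)$
vectors, after which $v_1$ and $v_2$ are fixed by (\ref{2.2}).  Thus
$\cl{N}\ll B^{\ep}(V_3Y_3Z+YZ)$, which is the first of the three
bounds.

For the others, let $\cl{A}$ be the set of tuples
\[(v_1,v_2,z_3,y_1,y_2,y_3,q_3)\]
which come from at least one point counted by $\cl{N}$.  Each tuple
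determines a plane through the line $v_3=0$, and so a conic on $X$.
The relation
\begin{equation}\label{3.2}
v_1v_2-az_3^2y_1y_2=y_3q_3
\end{equation}
and the divisor bound show that
\[\#\cl{A}\ll B^{\ep}Y_1Y_2Z_3\min(V_1V_2\,,\,Y_3Q_3).\]
By (\ref{2.4}) we have
\begin{equation}\label{3.3}
q_3\,|\,g(v_1z_1,\,z_3y_1z_2).
\end{equation}
For a given tuple it follows from (\ref{2.6}) and Lemma 3 that the
primitive vector $(z_1,z_2)$ lies in one of $O(B^{\ep})$ lattices of
determinant $|q_3|$.  The last variable $v_3$ is then given by
(\ref{2.3}).  Hence
\begin{equation}\label{3.4}
\cl{N}\ll B^{\ep}(1+Z_1Z_2/Q_3)\#\cl{A}\ll B^{\ep}(\#\cl{A}+B),
\end{equation}
and Lemma 4 follows.

So far our estimate for $\#\cl{A}$ has made no use of the fact that
each tuple comes from a point.  To exploit this we associate to a tuple
the vectors
\[\w_1=(v_1,\,z_3y_1),\;\;\;\w_2=(az_3y_2,\,v_2).\]
By (\ref{2.5}) the first is primitive, and the highest common factor of
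the coordinates of the second divides $a$.  We call the pair
$(q_3,\ssl(\w_1,q_3))$ the {\em label} of the tuple.  Equation
(\ref{3.2}) says that $\det(\w_1,\w_2)=y_3q_3$, so that $\w_2$ also
belongs to the lattice in the label.

\begin{lemma}
Suppose that $V_1\ge Y_2Y_3$ and $V_2\ge Y_1Y_3$.  Then the number $E$
of ordered pairs of elements of $\cl{A}$ with the same label satisfies
\[E\ll B^{\ep}\{\#\cl{A}+Y^2Z_3^2(1+V_1V_2Y_1Y_2Q_3^{-2})\}.\]
\end{lemma}

We postpone the proof to the next section, and draw the following
consequence.

\begin{lemma}
Suppose that $V_k\ge Y_iY_j$ for every $k$.  Then for each $k$ we have
\[\cl{N}\ll B^{\ep}\left\{B+Q_kZ_iZ_j+YZ_k(Q_kZ_iZ_j)^{1/2}
\left(1+\frac{V_iV_jY_iY_j}{Q_k^2}\right)^{1/2}\right\}.\]
\end{lemma}

Again we take $k=3$.  This time we fix $q_3,z_1,z_2$, and read
(\ref{3.3}) as a condition on $\w_1$.  By (\ref{2.6}) and Lemma 3 it
allows $O(B^{\ep})$ lattices $\ssl(\w_1,q_3)$.  The elements of
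$\cl{A}$ therefore carry only $O(B^{\ep}Q_3Z_1Z_2)$ different labels,
and Cauchy's inequality yields
\[(\#\cl{A})^2\ll B^{\ep}Q_3Z_1Z_2\,E.\]
We obtain Lemma 6 on inserting Lemma 5, solving for $\#\cl{A}$, and
applying (\ref{3.4}).

\section{The Proof of Lemma 5}

We abbreviate $q_3$ to $q$ and $z_3$ to $z$, and we mark the variables
of the second tuple with a dash.  The four vectors
$\w_1,\w_2,\w_1',\w_2'$ lie in a single lattice of determinant $|q|$.
Thus, besides
\[\det(\w_1,\w_2)=qy_3,\;\;\;\det(\w_1',\w_2')=qy_3',\]
we have
\[\det(\w_1,\w_1')=qk_1,\;\;\;\det(\w_2,\w_2')=qk_2,\]
\[\det(\w_1,\w_2')=ql,\;\;\;\det(\w_1',\w_2)=ql',\]
for certain integers $k_1,k_2,l,l'$.  Explicitly,
\begin{equation}\label{4.1}
qk_1=v_1z'y_1'-v_1'zy_1,\;\;\;qk_2=a(v_2'zy_2-v_2z'y_2'),
\end{equation}
whence
\begin{equation}\label{4.2}
k_1\ll V_1Y_1Z_3/Q_3,\;\;\;k_2\ll V_2Y_2Z_3/Q_3.
\end{equation}

We first dispose of the pairs with $k_1k_2ll'=0$.  Here one of
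$\w_1',\w_2'$ is parallel to one of $\w_1,\w_2$.  Since all these
vectors are primitive up to a bounded factor, the first tuple
determines one of $\w_1',\w_2'$ up to $O(1)$ possibilities.  Suppose
that $\w_1'$ is known.  Then we know $v_1'$, and there are $O(B^{\ep})$
choices for $z'$ and $y_1'$.  By (\ref{3.2}) the primitive vector
$(y_2',y_3')$ satisfies
\[az'^2y_1'y_2'+qy_3'\equiv 0\pmod{v_1'},\]
and by (\ref{2.5}) this defines a lattice of determinant $\gg V_1$.
Since $V_1\ge Y_2Y_3$, Lemma 2 leaves $O(1)$ possible vectors, and each
determines $v_2'$.  If instead $\w_2'$ is known we argue in the same
way, with the indices 1 and 2 interchanged.  These pairs therefore
contribute $O(B^{\ep}\#\cl{A})$ to $E$.

From now on we assume that $k_1k_2ll'\not=0$.  The Pl\"{u}cker relation
for our four vectors is
\begin{equation}\label{4.3}
ll'=y_3y_3'-k_1k_2,
\end{equation}
and the linear relations among the vectors, taken three at a time, are
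\[k_1\w_2=y_3\w_1'-l'\w_1,\;\;\;k_1\w_2'=l\w_1'-y_3'\w_1,\]
\[k_2\w_1=l\w_2-y_3\w_2',\;\;\;k_2\w_1'=y_3'\w_2-l'\w_2'.\]
We take second coordinates in the first two of these, and first
coordinates in the last two, to obtain
\begin{equation}\label{4.4}
k_1v_2=y_3y_1'z'-l'y_1z,\;\;\;k_1v_2'=ly_1'z'-y_3'y_1z,
\end{equation}
\begin{equation}\label{4.5}
k_2v_1=a(ly_2z-y_3y_2'z'),\;\;\;k_2v_1'=a(y_3'y_2z-l'y_2'z').
\end{equation}
The merit of these equations is that the large modulus $q$ has
disappeared, and that they are linear in $z$ and $z'$.

We fix $k_1,k_2$ and the six variables $y_1,\ldots,y_3'$.  By
(\ref{4.3}) there are then $O(B^{\ep})$ choices for $l$ and $l'$.  Let
$h=\hcf(z,z')$.  Since $z$ is coprime to $q$ we see from (\ref{4.1})
that $h$ divides both $k_1$ and $k_2$, so that there are $O(B^{\ep})$
choices for $h$ too.  Put $(z,z')=h(s,s')$.  The first equation in
(\ref{4.4}) and the second in (\ref{4.5}) show that the primitive
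vector $(s,s')$ satisfies
\[y_3y_1's'\equiv l'y_1s\pmod{k_1/h},\;\;\;\;
ay_3'y_2s\equiv al'y_2's'\pmod{k_2/h}.\]
These congruences define lattices with determinants $d_1|k_1$ and
$d_2|k_2$, where
\[d_1\ge\frac{|k_1|}{h\,\hcf(k_1,y_3y_1')},\;\;\;
d_2\ge\frac{|k_2|}{h\,\hcf(k_2,ay_3'y_2)}.\]
The determinant of their intersection is a common multiple of $d_1$ and
$d_2$.  It is therefore $\gg|k_1k_2|/(h^2G)$, with
\[G=\hcf(k_1,k_2)\,\hcf(k_1,y_3)\,\hcf(k_1,y_1')\,
\hcf(k_2,y_3')\,\hcf(k_2,y_2).\]
As $s,s'\ll Z_3/h$, Lemma 2 gives
\begin{equation}\label{4.6}
\ll 1+\frac{Z_3^2G}{|k_1k_2|}
\end{equation}
vectors $(s,s')$.  Each of them determines $v_1,v_2,v_1',v_2'$ through
(\ref{4.4}) and (\ref{4.5}), and then $q$ through (\ref{3.2}).

It remains to sum (\ref{4.6}) over the non-zero integers $k_1,k_2$ in
the ranges (\ref{4.2}), and over $y_1,\ldots,y_3'$.  The first term
contributes
\[\ll Y^2\,V_1V_2Y_1Y_2Z_3^2Q_3^{-2}.\]
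For the second term we use the inequality
$\sum_{n\le x}\hcf(n,m)\le x\,d(|m|)$.  The variables
$y_3,y_1',y_3',y_2$ each occur just once in $G$, so that the
contribution is
\[\ll B^{\ep}Y^2Z_3^2\sum_{k_1,k_2}\frac{\hcf(k_1,k_2)}{|k_1k_2|}
\ll B^{2\ep}Y^2Z_3^2.\]
This completes the proof of Lemma 5.

\section{Proof of Theorems 1 and 2}

Theorem 2 requires only Lemma 4.  If $Y\le T$ then (\ref{3.1}) gives
\[\prod_{k=1}^3V_iV_jY_iY_jZ_k=V^2Y^2Z\ll B^3T,\]
so that one of the three factors is $O(BT^{1/3})$, as required.  We
remark that
\[\prod_{k=1}^3(V_kY_kZ)(V_iV_jY_iY_jZ_k)^2=(VYZ)^5\ll B^{10},\]
which accounts for the exponent $10/9$ mentioned in the introduction.

We turn to Theorem 1.  Let $H$ be a constant multiple of $B$, so large
that each expression in (\ref{3.1}) is at most $H$.  We write
\[V_k=H^{\nu_k},\;\;\;Y_k=H^{\gamma_k},\;\;\;Z_k=H^{\zeta_k},\;\;\;
Q_k=H^{\kappa_k},\]
and we agree that a letter without its suffix denotes the sum over
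$k=1,2,3$.  Set
\[\sigma=1-\nu,\;\;\;\lambda_k=\nu_k-\gamma_i-\gamma_j,\;\;\;
\delta_k=\zeta_k-\lambda_k-\sigma.\]
The conditions (\ref{3.1}) become
\begin{equation}\label{5.1}
\gamma+\zeta\le 1,\;\;\;\sigma\ge 0,\;\;\;
\kappa_k\le 1-\gamma-\lambda_k.
\end{equation}
From the definitions we have
\[1=\lambda+2\gamma+\sigma,\;\;\;\zeta=\lambda+\delta+3\sigma.\]
The first inequality in (\ref{5.1}) therefore gives
$\gamma\ge\delta+2\sigma$, and it follows that
\begin{equation}\label{5.2}
\zeta-\gamma\le\lambda+\sigma,\;\;\;\lambda+2\delta+5\sigma\le 1.
\end{equation}

Let $\eta=1/12$.  We shall suppose that none of the estimates in Lemmas
4 and 6 has all its terms at most $H^{1+\eta}$, apart from the factor
$B^{\ep}$, and derive a contradiction.  We have
\[V_kY_kZ\le H^{1+\lambda_k},\;\;\;V_iV_jY_iY_jZ_k=H^{1+\delta_k}.\]
Thus the failure of Lemma 4 implies that
\begin{equation}\label{5.3}
\lambda_k>\eta,\;\;\;\delta_k>\eta,\;\;\;
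\kappa_k+\gamma+\zeta_k>1+\eta
\end{equation}
for every $k$.  In particular $\lambda_k>0$, which is the hypothesis of
Lemma 6.  The failure of that lemma means that, for each $k$, at least
one of the inequalities
\begin{equation}\label{5.4}
\kappa_k+\zeta-\zeta_k>1+\eta,
\end{equation}
\begin{equation}\label{5.5}
\kappa_k+\zeta+\zeta_k+2\gamma>2+2\eta,
\end{equation}
\begin{equation}\label{5.6}
\zeta+\zeta_k+2\gamma+\nu-\lambda_k-\kappa_k>2+2\eta
\end{equation}
holds.

By (\ref{5.1}) and (\ref{5.2}) the left side of (\ref{5.4}) is at most
$1+\lambda-2\lambda_k-\delta_k$.  By (\ref{5.1}) the left side of
(\ref{5.5}) is at most $2+\delta_k+\sigma$.  Finally, by (\ref{5.1})
and (\ref{5.3}) the left side of (\ref{5.6}) is less than
\[2\gamma+2\zeta_k+\nu-\lambda_k-\eta
=2+2\delta_k-\lambda_i-\lambda_j-\eta<2+2\delta_k-3\eta.\]
Hence for each $k$ we have either
\begin{equation}\label{5.7}
\lambda_i+\lambda_j-\lambda_k>2\eta
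\end{equation}
or
\begin{equation}\label{5.8}
\delta_k+\sigma>2\eta.
\end{equation}

There are three cases, in each of which we also use (\ref{5.3}).  If
(\ref{5.8}) holds for no index we add the three inequalities
(\ref{5.7}) to get $\lambda>6\eta$, while $2\delta>6\eta$.  If it holds
for exactly one index $k$, then the other two inequalities (\ref{5.7})
add up to give $\lambda_k>2\eta$.  In this case $\lambda>4\eta$ and
$2\delta+2\sigma>8\eta$.  If it holds for two or more indices then
$\lambda>3\eta$ and $2\delta+4\sigma>10\eta$.  Thus we always have
\[\lambda+2\delta+5\sigma>12\eta=1,\]
contrary to (\ref{5.2}).  We conclude that
$\cl{N}\ll B^{13/12+\ep}$, and Theorem 1 is proved.

The exponent is the best that Lemmas 4 and 6 can give, as one sees by
taking $Y_k=B^{1/12}$, $Z_k=B^{1/4}$, $V_k=B^{1/3}$ and
$Q_k=B^{7/12}$.

\section{Surfaces with Two Nodes}

For Theorem 3 we use the following estimate of Browning and
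Heath-Brown \cite[Theorem 6]{BHB}, which sharpens a result in
\cite{HB97}.

\begin{lemma}
Let a ternary quadratic form have an integral matrix with determinant
$\Delta\not=0$, and let $\Delta_0$ be the highest common factor of the
$2\times 2$ minors.  Then, for $B_1,B_2,B_3\ge 1$, the number of
primitive zeros with $|x_i|\le B_i$ is
\[\ll\left\{1+\left(\frac{B_1B_2B_3\Delta_0^{3/2}}{|\Delta|}
\right)^{1/3}\right\}d(|\Delta|).\]
\end{lemma}

We begin by normalizing the equation.  The line joining the nodes is
defined over $\Q$ and lies in $X$.  We choose coordinates $(u,v,w,x)$
in which it is $u=v=0$.  The part of the cubic form which is linear in
$u,v$ is $uF_1(w,x)+vF_2(w,x)$, say.  The quadratic forms $F_1,F_2$ are
not both zero, and they vanish at the two nodes.  They are therefore
proportional, and after a linear change in $u,v$ we may take $F_1=0$,
with $F_2$ non-degenerate.  The cubic form then reduces modulo $v$ to
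$u^2L(u,w,x)$, with $L$ linear.  If $L$ vanished at a node, the tangent
cone there would contain the plane $v=0$, which is impossible.  We may
therefore use $L$ as the coordinate $w$, and $F_2$ will then contain a
term in $x^2$.  On completing the square and rescaling $v$ we arrive at
\begin{equation}\label{6.1}
u^2w=v\{cx^2+F(u,v,w)\},
\end{equation}
where $c$ is a non-zero integer and $F$ is an integral quadratic form.
We expand $F$ in two ways as
\[F=h_0w^2+h_1(u,v)w+h_2(u,v)=k_0u^2+k_1(v,w)u+k_2(v,w),\]
and note that $h_0\not=0$.  We also put
\[D(\alpha,\beta)=\{\beta h_1(\alpha,\beta)-\alpha^2\}^2
-4h_0\beta^2h_2(\alpha,\beta)\]
and
\[f(s,t)=sk_1(s,t)^2-4(k_0s-t)k_2(s,t).\]

We claim that $\beta D$ and $f$ have no repeated factors.  Since
$D(1,0)=1$ and $f(0,1)=4h_0$, it is enough to examine $D(u,1)$ and
$f(1,w)$.  The affine surface $v=1$ is non-singular.  On completing the
square in $w$ it becomes $4ch_0x^2+w'^2=D(u,1)$, so that $D(u,1)$ has
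no repeated root.  Completing the square in $u$ shows similarly that
$f(1,w)$ has no repeated root, except perhaps $w=k_0$.  If this were a
repeated root then $k_1(1,w)$ and $k_2(1,w)$ would both vanish there.
The affine surface would take the shape
$cx^2=(w-k_0)(u^2+c_1u+c_2w+c_3)$, and so would be singular.  This
establishes the claim.

Now let $(u,v,w,x)$ be a point counted by $N(B)$.  Then $v\not=0$, and
we may suppose that $v>0$.  We write
\[(u,v)=m(\alpha,\beta),\;\;\;(v,w)=n(s,t),\;\;\;s=e^2y,\]
where $m,n,e,y$ are positive integers, the pairs $(\alpha,\beta)$ and
$(s,t)$ are primitive, and $y$ is square-free.  By (\ref{6.1}) we have
$s|u^2$, so that $u=eyr$ for some integer $r$.  Thus $ey|m$, and
\[\beta\max(1,|\alpha|)\le\frac{v}{ey}\cdot\frac{B}{ey}=B\frac{n}{y},
\;\;\;\;ey\max(1,|t|)\le B\frac{ey}{n}.\]
Since $(n/y)^3(ey/n)^2=e^2n/y\le v\le B$, at least one of the
conditions
\begin{equation}\label{6.2}
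\beta\max(1,|\alpha|)\le B^{6/5},\;\;\;\;ey\max(1,|t|)\le B^{6/5}
\end{equation}
is satisfied.  The first allows $O(B^{6/5+\ep})$ pairs
$(\alpha,\beta)$, and the second allows $O(B^{6/5+\ep})$ pairs $(s,t)$.

For given $(\alpha,\beta)$, the primitive vector $(x,w,m)$ lies on the
conic
\[\beta cx^2+\beta h_0w^2+\{\beta h_1(\alpha,\beta)-\alpha^2\}wm
+\beta h_2(\alpha,\beta)m^2=0.\]
Its determinant is a constant multiple of $\beta D(\alpha,\beta)$, and
is non-zero because our point is on no line.  The $2\times 2$ minors
are binary forms in $\alpha,\beta$.  They have no common projective
zero, since this would be a repeated zero of $\beta D$, and hence
$\Delta_0\ll 1$.  If $R\le\max(|\alpha|,\beta)<2R$ then $m\le B/R$, and
Lemma 7 shows that the conic contributes
\begin{equation}\label{6.3}
\ll B^{\ep}\{1+BR^{-1/3}|\beta D(\alpha,\beta)|^{-1/3}\}.
\end{equation}
If $|\beta D|\le T$ then one of the five linear factors of $\beta D$ is
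$O(TR^{-4})$, so that by Lemma 2 there are $O(1+TR^{-3})$ such pairs
$(\alpha,\beta)$.  Letting $T$ run over powers of 2 with
$1\le T\ll R^5$, we find that $\sum|\beta D|^{-1/3}\ll R^{1/3}$.  The
second term in (\ref{6.3}) therefore contributes $O(B^{1+\ep})$ in
total.  It follows that $O(B^{6/5+\ep})$ points satisfy the first
condition in (\ref{6.2}).

For given $(s,t)$ we divide (\ref{6.1}) by $v$, and find that the
primitive vector $(x,r,n)$ lies on the conic
\[cx^2+y(k_0s-t)r^2+eyk_1(s,t)rn+k_2(s,t)n^2=0.\]
Its determinant is a constant multiple of $yf(s,t)$, and again is
non-zero.  Here $\Delta_0\ll d$, where $d$ is the highest common factor
of the last three coefficients.  Since $\hcf(k_2(s,t),s)$ divides
$h_0$, and $ey|s$, we see that $d$ divides each of $h_0(k_0s-t)$,
$h_0k_1(s,t)$ and $k_2(s,t)$.  A common projective zero of these forms
would be a repeated zero of $f$, and so $\Delta_0\ll 1$.  If
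$R\le\max(s,|t|)<2R$ then $n\le B/R$, while $|r|\le B/(ey)$.  By Lemma
7 the conic contributes
\begin{equation}\label{6.4}
\ll B^{\ep}\{1+B(Rey^2)^{-1/3}|f(s,t)|^{-1/3}\}.
\end{equation}
We have $|f(s,t)|\ge 1$ and $|f(s,t)|\gg R^2\min|t-\theta s|$, where
$\theta$ runs over the roots of $f(1,\theta)$.  Thus
$\sum_t|f(s,t)|^{-1/3}\ll 1$ for each $s$.  Moreover
\[\sum_{e^2y<2R}(Rey^2)^{-1/3}\ll\log 2R.\]
The second term in (\ref{6.4}) therefore contributes $O(B^{1+\ep})$ in
total.  Hence $O(B^{6/5+\ep})$ points satisfy the second condition in
(\ref{6.2}), and Theorem 3 follows.

\end{document}
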